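\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dens}{\overline{\operatorname{dens}}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\nn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}

\title[A short proof of power growth estimates]{A Short Proof of the Power Growth Estimates for Mean-L-stable Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Li proved that $\|T^n\|=O(n^{1/p})$ for mean-L-stable operators on Banach spaces of type $p$, and for positive ones on $p$-convex Banach lattices. They also showed that the exponent can be lowered on Hilbert spaces and, for positive operators, on abstract $L^p$-spaces. We give one short proof for all these cases. Mean-L-stability passes from vectors to finite sequences of vectors, and a counting argument then bounds each block of an orbit by any three quarters of the preceding block. This inequality gives the growth bound, the gain in the exponent, and the known relations with Ces\`aro and Kreiss boundedness. We also shorten the verification of the examples that show sharpness.
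\end{abstract}

\maketitle

\section{Introduction}

When the orbits of an operator are bounded only on average, the growth of its powers depends on the geometry of the space. For absolutely Ces\`aro bounded operators this dependence was studied in \cite{BBMP20,CCEL20,C20}, and more recently in \cite{AAC26,A26b}. Li and Li \cite{LL26} obtained growth estimates under mean-L-stability, a weaker condition which goes back to Fomin \cite{F51}. It limits how often an orbit is large, but not how large it is at those times. The purpose of this paper is to give a simpler proof of their theorems.

Operators are bounded and linear, and scalars are real or complex. An operator $T$ on a Banach space $X$ is \emph{mean-L-stable} if to each $\varepsilon>0$ there corresponds $\delta>0$ with
\[
 \dens\{n\ge1:\|T^nx\|\ge\varepsilon\}<\varepsilon
 \quad\text{whenever }\|x\|<\delta,
\]
where $\dens$ denotes upper density. For $1\le p<\infty$, it is \emph{$p$-absolutely Ces\`aro bounded} if $\sum_{k=0}^{N-1}\|T^kx\|^p\le CN\|x\|^p$ for some $C$ and all $x$ and $N$; the prefix is dropped when $p=1$. On a complex space, it is \emph{uniformly Kreiss bounded} if $\|\sum_{k=0}^{N-1}(\lambda T)^k\|\le CN$ for some $C$, all $N$ and all $|\lambda|=1$; see \cite[Corollary~3.2]{MSZ05}. These conditions are related as follows.

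\begin{theorem}[{\cite[Theorem~1.2]{LL26}}]\label{thm:relations}
Let $T$ be an operator on a Banach space $X$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $X$ is an AM-space and $T$ is positive, then mean-L-stability and absolute Ces\`aro boundedness are both equivalent to $\sup_n\|T^n\|<\infty$.
\item If $X$ is a Hilbert space, or if $X$ is an AL-space and $T$ is positive, then $T$ is mean-L-stable if and only if it is absolutely Ces\`aro bounded.
\item If $X$ is a complex Banach lattice and $T$ is positive and mean-L-stable, then $T$ is uniformly Kreiss bounded.
\end{enumerate}
\end{theorem}

The main theorem concerns the growth of the powers.

\begin{theorem}[{\cite[Theorem~1.3]{LL26}}]\label{thm:growth}
Every mean-L-stable operator $T$ on a Banach space $X$ satisfies the following estimates.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\|T^n\|=O(n^{1/p})$ if $X$ has Rademacher type $p$. Thus $\|T^n\|=O(n)$ for any $X$.
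\item $\|T^n\|=O(n^{1/2-c_T})$ for some $c_T\in(0,1/2)$ if $X$ is a Hilbert space.
\item $\|T^n\|=O(n^{1/p})$ if $X$ is a $p$-convex Banach lattice, $1\le p<\infty$, and $T$ is positive. When the lattice is an abstract $L^p$-space, this improves to $O(n^{1/p-c_T})$ for some $c_T\in(0,1/p)$.
\end{enumerate}
\end{theorem}

On general $p$-convex lattices the exponent $1/p$ cannot be lowered.

\begin{theorem}[{\cite[Theorem~1.4]{LL26}}]\label{thm:shifts}
Let $1\le p<\infty$ and $I_j=\{2^j,\dots,2^{j+1}-1\}$. On the complex space $X_p=\bigl(\bigoplus_{j\ge0}\ell^p(I_j)\bigr)_{c_0}$ define $(T_px)_m=\bigl(\frac{m+1}{m}\bigr)^{1/p}x_{m+1}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The $p$-convexity constant of $X_p$ is one. The operator $T_p$ is positive and topologically mixing, and $n+1\le\|T_p^n\|^p\le2(n+1)$ for $n\ge1$.
\item For $x\in X_p$, $\lambda>0$ and $N\ge1$,
\[
 \card\{1\le n\le N:\|T_p^nx\|>\lambda\}\le16N(\|x\|/\lambda)^p.
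\]
Hence $T_p$ is mean-L-stable.
\item For $s>0$,
\[
 \sup_{\|x\|\le1}\frac1N\sum_{n=1}^N\|T_p^nx\|^s\asymp_{p,s}
 \begin{cases}
 1,&s<p,\\
 \log(N+1),&s=p,\\
 N^{s/p-1},&s>p.
 \end{cases}
\]
Hence $T_p$ is $s$-absolutely Ces\`aro bounded exactly for $1\le s<p$.
\end{enumerate}
\end{theorem}

As Li and Li observed, it follows that $T_1$ is uniformly Kreiss bounded with $\|T_1^n\|\asymp n$, which settles \cite[Question~3]{MSZ05}.

In \cite{LL26}, the cases of Theorems~\ref{thm:relations} and~\ref{thm:growth} have separate counting arguments (Propositions~3.1, 3.2 and~3.4 and Theorems~4.1 and~4.3 there). The gain in the exponent comes from an inequality for $\sum_r\|T^r\|^{-p}$ and a lemma on numerical sequences. We replace all of these by two lemmas. Lemma~\ref{lem:lift} shows that the density condition holds for finite sequences of vectors, normed by Rademacher sums or by lattice $p$-sums. Lemma~\ref{lem:block} deduces that a block of an orbit is controlled by any three quarters of the preceding block. Applied to the times at which the orbit is small, this gives the bound $O(n^{1/p})$ and Theorem~\ref{thm:relations}. Applied to the whole preceding block, it gives the gain in the exponent.

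The ingredients have the following sources. Rademacher sums and lattice sums over the times at which an orbit is small, together with a fourth-moment estimate in Hilbert space, are used in \cite{LL26}. The summation of translates in Lemma~\ref{lem:block} is adapted from Cohen, Cuny, Eisner and Lin \cite[Theorem~4.4]{CCEL20} and Cuny \cite[Theorem~2.3]{C20}; for positive operators on $L^p$ see \cite[Theorem~2.1]{AAC26} and \cite[Section~6]{A26b}. The doubling along a reversed orbit in Section~\ref{sec:growth} is used by Arnold in \cite[Lemma~4.1]{A26a} and \cite[Theorem~5.2]{A26b}. Apart from \cite{LL26}, these works start from a Ces\`aro or resolvent bound. Our contribution is to make their methods work under the density condition alone, through Lemma~\ref{lem:lift}, and to obtain both steps from one inequality. The proof of Lemma~\ref{lem:lift} is a randomization in the tradition of Marcinkiewicz and Zygmund \cite{MZ39} and Stein \cite{S61}. No result of the papers just cited is assumed. We rely only on Baire's theorem and the textbook facts stated in Section~\ref{sec:norms}.

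Section~\ref{sec:prelim} introduces the sequence norms and transfers the density condition to them. Section~\ref{sec:relations} contains the block inequality and the proof of Theorem~\ref{thm:relations}. Section~\ref{sec:growth} proves Theorem~\ref{thm:growth}, and notes that the gain in the exponent persists on all spaces of finite cotype. Section~\ref{sec:shifts}, which is independent of the others, proves Theorem~\ref{thm:shifts}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sequences in Banach spaces and Banach lattices}\label{sec:norms}
Intervals of indices consist of integers. Let $c_{00}(X)$ be the space of finitely supported sequences $u=(u_k)_{k\ge0}$ in $X$. An operator on $X$ acts on $c_{00}(X)$ coordinatewise. We use two kinds of norms on this space.

The \emph{Rademacher norm} is
\[
 \nn{u}=\bigl(\E\|Y\|^2\bigr)^{1/2},\qquad Y=\sum_k\varepsilon_ku_k,
\]
where the $\varepsilon_k$ are independent uniform random signs. By Kahane's inequality \cite[Section~6.2]{AK16}, there is an absolute constant $\kappa$ such that every such sum satisfies
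\begin{equation}\label{eq:kahane}
 \E\|Y\|^4\le\kappa\bigl(\E\|Y\|^2\bigr)^2.
\end{equation}

If $X$ is a Banach lattice and $1\le p\le\infty$, the \emph{lattice $p$-norm} is $\nn{u}=\|\sigma(u)\|$, where
\begin{equation}\label{eq:sigma}
 \sigma(u)=\Bigl(\sum_k|u_k|^p\Bigr)^{1/p}
 =\sup\Bigl\{\sum_ka_k|u_k|:a_k\ge0,\ \|(a_k)\|_{p'}\le1\Bigr\}
\end{equation}
and $p'$ is the conjugate exponent; see \cite[Section~1.d]{LT79}. For $p=\infty$ this means $\sigma(u)=\bigvee_k|u_k|$.

Each of these norms is invariant under the right shift, gives $(x,0,0,\dots)$ the norm $\|x\|$, and satisfies
\begin{equation}\label{eq:monotone}
 \nn{(a_ku_k)_k}\le\nn{u}\qquad\text{whenever }0\le a_k\le1.
\end{equation}
Indeed, the left side is a convex function of $(a_k)$ which equals $\nn{u}$ when all $a_k=\pm1$. In particular, $\|u_k\|\le\nn{u}$ for every $k$.

The geometry of $X$ enters through the estimate
\begin{equation}\label{eq:upper}
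 \nn{u}\le M\Bigl(\sum_k\|u_k\|^p\Bigr)^{1/p},\qquad u\in c_{00}(X).
\end{equation}
Its validity for some $M$ is the definition of \emph{Rademacher type $p$} in the case of the Rademacher norm, and of \emph{$p$-convexity} in the case of the lattice $p$-norm. It always holds for $p=1$. An \emph{AM-space} is a Banach lattice in which it holds with $p=\infty$ and $M=1$, the right side being read as $\max_k\|u_k\|$.

A Banach lattice is an \emph{abstract $L^p$-space}, $1\le p<\infty$, if $\|\cdot\|^p$ is additive on disjoint positive vectors; the case $p=1$ gives the \emph{AL-spaces}. By Kakutani's theorem \cite[Theorem~1.b.2]{LT79}, such a space is lattice isometric to some $L^p(\mu)$. Its lattice $p$-norm therefore satisfies
\begin{equation}\label{eq:additive}
 \nn{u}^p=\sum_k\|u_k\|^p.
\end{equation}
By orthogonality of the signs, the Rademacher norm over a Hilbert space satisfies \eqref{eq:additive} with $p=2$.

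\subsection{Mean-L-stability for vectors and for sequences}
The first lemma is known; see \cite[Corollary~5.16]{JL25} and \cite[Proposition~2.5]{LL26}. We include the usual category argument.

\begin{lemma}\label{lem:baire}
Let $T$ be mean-L-stable and let $\eta>0$. There is $R\ge1$ such that
\[
 \card\{j\in[0,N):\|T^jx\|>R\|x\|\}\le\eta N,\qquad x\in X,\ N\ge1.
\]
\end{lemma}

\begin{proof}
For $k\ge1$, the set
\[
 F_k=\bigl\{x:\card\{j\in[0,N):\|T^jx\|>k\}\le\eta N/2\text{ for all }N\ge1\bigr\}
\]
is closed. Every $x$ lies in some $F_k$: mean-L-stability, applied to a small multiple of $x$, gives a $k$ which works for all large $N$, and increasing $k$ takes care of the finitely many other $N$. By Baire's theorem, some $F_k$ contains a closed ball, with centre $z$ and radius $r>0$. If $\|x\|=1$ and $\|T^jx\|>2k/r$, then $\|T^jz\|>k$ or $\|T^j(z+rx)\|>k$. So $R=\max\{1,2k/r\}$ works.
\end{proof}

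\begin{lemma}\label{lem:lift}
Let $T$ be mean-L-stable. Let $\nn{\cdot}$ be the Rademacher norm or, if $T$ is a positive operator on a Banach lattice, a lattice $p$-norm. There is $K\ge1$ such that
\begin{equation}\label{eq:lift}
 \card\{j\in[0,N):\nn{T^ju}>K\nn{u}\}\le N/4,\qquad u\in c_{00}(X),\ N\ge1.
\end{equation}
\end{lemma}

\begin{proof}
In the lattice case, $|T^ju_k|\le T^j|u_k|$ and \eqref{eq:sigma} give $\sigma(T^ju)\le T^j\sigma(u)$. It suffices to apply Lemma~\ref{lem:baire}, with $\eta=1/4$, to the vector $\sigma(u)$.

In the Rademacher case, take $R$ from Lemma~\ref{lem:baire} with $\eta=1/(16\kappa)$. Let $Y=\sum_k\varepsilon_ku_k$, and let $B_j$ be the event $\|T^jY\|>R\|Y\|$. Applying the lemma to each value of $Y$ and taking expectations, we get $\sum_{j=0}^{N-1}\PP(B_j)\le N/(16\kappa)$. Hence $\PP(B_j)\le1/(4\kappa)$ for all but at most $N/4$ indices $j\in[0,N)$. For such $j$, the Cauchy--Schwarz inequality and \eqref{eq:kahane}, applied to $T^jY=\sum_k\varepsilon_kT^ju_k$, give
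\[
 \nn{T^ju}^2\le R^2\nn{u}^2+\bigl(\PP(B_j)\,\E\|T^jY\|^4\bigr)^{1/2}
 \le R^2\nn{u}^2+\tfrac12\nn{T^ju}^2.
\]
So $K=\sqrt2R$ works.
\end{proof}

\section{Orbit blocks and absolute Ces\`aro boundedness}\label{sec:relations}

Let $T$, $\nn{\cdot}$ and $K$ be as in Lemma~\ref{lem:lift}. For $x\in X$ and a finite set $A$ of nonnegative integers, let $x_A\in c_{00}(X)$ be the sequence whose $k$th term is $T^kx$ for $k\in A$ and $0$ otherwise. Shift invariance gives $\nn{x_{A+j}}=\nn{T^jx_A}$ for $j\ge0$.

\begin{lemma}\label{lem:block}
If $N\ge1$, $A\subset[0,N)$ and $\card A\ge3N/4$, then
\[
 \nn{x_{[N,2N)}}\le8K\nn{x_A},\qquad x\in X.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:lift}, the set $J=\{j\in[0,2N):\nn{x_{A+j}}\le K\nn{x_A}\}$ omits at most $N/2$ points of $[0,2N)$. The $m$th term of $\sum_{j\in J}x_{A+j}$ is $r_mT^mx$, where $r_m=\card(J\cap(m-A))$. For $m\in[N,2N)$ we have $m-A\subset[0,2N)$, so $r_m\ge3N/4-N/2=N/4$. By \eqref{eq:monotone} and the triangle inequality,
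\[
 \frac N4\nn{x_{[N,2N)}}\le\nn{(r_mT^mx)_m}\le\sum_{j\in J}\nn{x_{A+j}}\le2NK\nn{x_A}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:orbit}
Suppose that \eqref{eq:upper} holds, with $1\le p\le\infty$. Then, for $x\in X$ and $N\ge1$,
\begin{equation}\label{eq:power}
 \|T^Nx\|\le\nn{x_{[N,2N)}}\le8K^2MN^{1/p}\|x\|.
\end{equation}
If $p<\infty$, there is also a constant $C$, independent of $x$ and $N$, such that
\begin{equation}\label{eq:orbit}
 \nn{x_{[0,N)}}\le CN^{1/p}\|x\|.
\end{equation}
\end{proposition}

\begin{proof}
Let $A=\{k\in[0,N):\|T^kx\|\le K\|x\|\}$. Then $\card A\ge3N/4$ by \eqref{eq:lift} for $u=(x,0,0,\dots)$, and $\nn{x_A}\le KMN^{1/p}\|x\|$ by \eqref{eq:upper}. Lemma~\ref{lem:block} gives \eqref{eq:power}. For \eqref{eq:orbit}, cover $[1,N)$ by the blocks $[2^i,2^{i+1})$ with $2^i<N$, apply \eqref{eq:power} to each, and sum the geometric series.
\end{proof}

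\begin{proof}[Proof of Theorem~\ref{thm:relations}]
An operator with bounded powers is absolutely Ces\`aro bounded, and an absolutely Ces\`aro bounded operator is mean-L-stable by Markov's inequality. For the remaining implications, let $T$ be mean-L-stable.

(i) Apply \eqref{eq:power} to the lattice $\infty$-norm.

(ii) By \eqref{eq:additive}, estimate \eqref{eq:orbit} says that $T$ is $p$-absolutely Ces\`aro bounded, with $p=1$ on an AL-space and $p=2$ on a Hilbert space. In the second case, the Cauchy--Schwarz inequality finishes the proof.

(iii) For $|\lambda|=1$, estimate \eqref{eq:orbit} for the lattice $1$-norm gives
\[
 \biggl\|\sum_{k=0}^{N-1}\lambda^kT^kx\biggr\|\le\biggl\|\sum_{k=0}^{N-1}|T^kx|\biggr\|\le CN\|x\|.\qedhere
\]
\end{proof}

\section{Growth of the powers}\label{sec:growth}

To lower the exponent, we apply Lemma~\ref{lem:block} with $A$ equal to the full block.

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
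Part (i) and the first assertion of (iii) are \eqref{eq:power} for the Rademacher norm and for the lattice $p$-norm, respectively.

In the other two cases \eqref{eq:additive} holds, with $p=2$ for a Hilbert space. Fix $x\in X$ and $n\ge1$, and put
\[
 W(L)=\sum_{n-L<m\le n}\|T^mx\|^p,\qquad1\le L\le n+1.
\]
If $2L\le n+1$, Lemma~\ref{lem:block} for the vector $T^{n+1-2L}x$, with $N=L$ and $A=[0,L)$, reads
\[
 W(L)\le(8K)^p\bigl(W(2L)-W(L)\bigr).
\]
Thus $W(2L)\ge2^{pc}W(L)$, where $c\in(0,1/p)$ is defined by $2^{pc}=1+(8K)^{-p}$. Let $L$ be the largest power of two not exceeding $n+1$. By iteration and \eqref{eq:orbit},
\[
 L^{pc}\|T^nx\|^p=L^{pc}W(1)\le W(L)\le C^p(n+1)\|x\|^p.
\]
Since $L>(n+1)/2$, we conclude that $\|T^n\|\le2^cC(n+1)^{1/p-c}$.
\end{proof}

The same proof gives a little more, although this is not needed for the three theorems. Recall that $X$ has \emph{cotype} $q\in[2,\infty)$ if the Rademacher norm satisfies $(\sum_k\|u_k\|^q)^{1/q}\le D\nn{u}$ for some $D\ge1$. For absolutely Ces\`aro bounded operators and $p>1$, the next result is due to Arnold \cite[Theorem~5.2]{A26b}, and we use cotype as in that proof.

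\begin{proposition}
If $X$ has type $p$ and finite cotype, then every mean-L-stable operator $T$ on $X$ satisfies $\|T^n\|=O(n^{1/p-c})$ for some $c>0$ depending on $T$.
\end{proposition}

\begin{proof}
Let $u^{(l)}$ be finitely many disjointly supported elements of $c_{00}(X)$, with Rademacher sums $Y_l$. Changing the signs of some of the $Y_l$ does not alter the law of their sum. So Minkowski's inequality in $\ell^{q/2}$ and cotype $q$ give
\[
 \Bigl(\sum_l\nn{u^{(l)}}^q\Bigr)^{2/q}
 \le\E\Bigl(\sum_l\|Y_l\|^q\Bigr)^{2/q}
 \le D^2\,\E\Bigl\|\sum_lY_l\Bigr\|^2.
\]
Fix $x$ and $n$. On the powers of two not exceeding $n+1$, define $W$ by $W(1)=\|T^nx\|^q$ and $W(2L)=W(L)+\nn{x_{(n-2L,n-L]}}^q$. The last display shows that $W(L)\le D^q\nn{x_{(n-L,n]}}^q$. By \eqref{eq:orbit}, this is at most $(CD)^q(n+1)^{q/p}\|x\|^q$. By Lemma~\ref{lem:block}, it is also at most $(8KD)^q(W(2L)-W(L))$ when $2L\le n+1$. The iteration above now applies, with $2^{qc}=1+(8KD)^{-q}$.
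\end{proof}

\section{Weighted shifts with critical growth}\label{sec:shifts}

Part (i) of Theorem~\ref{thm:shifts} is a direct computation, as in \cite{LL26}. For (ii), that paper applies the Hardy--Littlewood maximal inequality on each dyadic block of times. We pass instead to the coordinates $r|x_r|^p$, in which $T_p$ is the unweighted shift. The classical greedy covering for one-sided maximal functions then handles all times and all $p$ at once. Both bounds in (iii) follow by decreasing rearrangement.

Topological mixing means that, for nonempty open sets $U$ and $V$, the image $T^n(U)$ meets $V$ for all large $n$.

\begin{proof}[Proof of Theorem~\ref{thm:shifts}]
Write $T=T_p$, and let $(e_m)_{m\ge1}$ be the coordinate vectors. The weights telescope, so
\begin{equation}\label{eq:shift}
 (T^nx)_m=\Bigl(\frac{m+n}{m}\Bigr)^{1/p}x_{m+n}.
\end{equation}

(i) The $p$-convexity inequality with constant one holds in each $\ell^p(I_j)$, and hence for the supremum of these norms. We have $(m+n)/m\le n+1$, and $I_j+n$ meets at most two of the blocks $I_i$, both with $i\ge j$. Hence $T^n$ maps $X_p$ into itself and $\|T^n\|^p\le2(n+1)$. The lower bound follows from $T^ne_{n+1}=(n+1)^{1/p}e_1$, and positivity is clear. If $y$ and $z$ are finitely supported, then
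\[
 y^{(n)}=y+\sum_m\Bigl(\frac m{m+n}\Bigr)^{1/p}z_me_{m+n}
\]
tends to $y$, and $T^ny^{(n)}=z$ for large $n$. Finitely supported vectors are dense, so $T$ is mixing.

(ii) We may assume that $\|x\|=1$ and that $t=\lambda^p\ge16$, since the estimate is trivial for smaller $t$. Put $w(Q)=\sum_{r\in Q}r|x_r|^p$. Then $w(I_j)\le2^{j+1}$, and therefore $w([1,b])\le4b$ for all $b\ge1$.

Let $F=\{1\le n\le N:\|T^nx\|^p>t\}$. By \eqref{eq:shift}, for each $n\in F$ there is $j$ with $w(I_j+n)>2^jt$. So the interval $Q_n=[n,n+2^{j+1})$ satisfies $w(Q_n)>\frac t2\card Q_n$. Cover $F$ by repeatedly choosing $Q_n$ for the least $n\in F$ not yet covered. The chosen intervals are disjoint. If $H$ is their total length, they all lie in $[1,N+H]$, and hence
\[
 \frac{tH}2\le4(N+H)\le4N+\frac{tH}4.
\]
Thus $\card F\le H\le16N/t$. Taking $\lambda=\varepsilon/2$ and $\|x\|$ small in the resulting estimate gives mean-L-stability.

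(iii) Let $\|x\|\le1$, and let $b_1\ge\dots\ge b_N$ be the numbers $\|T^nx\|$, $1\le n\le N$, in decreasing order. By (ii), $b_k^p\le16N/k$. For $x=e_{N+1}$, formula \eqref{eq:shift} gives $b_k^p=(N+1)/k$. The supremum in (iii) therefore lies between
\[
 N^{s/p-1}\sum_{k=1}^Nk^{-s/p}
\]
and $16^{s/p}$ times this quantity, which has the stated order in each of the three cases.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAC26}
A. Abbar, L. Arnold and C. Coine,
\emph{On absolutely Ces\`aro bounded operators},
preprint (2026), arXiv:2609.24601.

\bibitem{AK16}
F. Albiac and N. J. Kalton,
\emph{Topics in Banach Space Theory},
2nd ed., Graduate Texts in Mathematics, vol.~233, Springer, Cham, 2016.

\bibitem{A26a}
L. Arnold,
\emph{Polynomial gaps below linear growth for Kreiss bounded semigroups and operators},
preprint (2026), arXiv:2608.13397.

\bibitem{A26b}
L. Arnold,
\emph{Self-improvement for absolutely Ces\`aro bounded operators},
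preprint (2026), arXiv:2610.00271.

\bibitem{BBMP20}
T. Berm\'udez, A. Bonilla, V. M\"uller and A. Peris,
\emph{Ces\`aro bounded operators in Banach spaces},
J. Anal. Math. \textbf{140} (2020), no.~1, 187--206.

\bibitem{CCEL20}
G. Cohen, C. Cuny, T. Eisner and M. Lin,
\emph{Resolvent conditions and growth of powers of operators},
J. Math. Anal. Appl. \textbf{487} (2020), no.~2, Paper No.~124035.

\bibitem{C20}
C. Cuny,
\emph{Resolvent conditions and growth of powers of operators on $L^p$ spaces},
Pure Appl. Funct. Anal. \textbf{5} (2020), no.~5, 1025--1038.

\bibitem{F51}
S. Fomin,
\emph{On dynamical systems with a purely point spectrum},
Dokl. Akad. Nauk SSSR (N.S.) \textbf{77} (1951), 29--32 (in Russian).

\bibitem{JL25}
Z. Jiang and J. Li,
\emph{Chaos for endomorphisms of completely metrizable groups and linear operators on Fr\'echet spaces},
J. Math. Anal. Appl. \textbf{543} (2025), no.~2, Paper No.~129033.

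\bibitem{LL26}
Jian Li and Jie Li,
\emph{Power growth of mean-L-stable operators on Banach spaces},
preprint (2026), arXiv:2608.09694.

\bibitem{LT79}
J. Lindenstrauss and L. Tzafriri,
\emph{Classical Banach Spaces II: Function Spaces},
Ergebnisse der Mathematik und ihrer Grenzgebiete, vol.~97, Springer-Verlag, Berlin, 1979.

\bibitem{MZ39}
J. Marcinkiewicz and A. Zygmund,
\emph{Quelques in\'egalit\'es pour les op\'erations lin\'eaires},
Fund. Math. \textbf{32} (1939), 115--121.

\bibitem{MSZ05}
A. Montes-Rodr\'iguez, J. S\'anchez-\'Alvarez and J. Zem\'anek,
\emph{Uniform Abel--Kreiss boundedness and the extremal behaviour of the Volterra operator},
Proc. Lond. Math. Soc. (3) \textbf{91} (2005), no.~3, 761--788.

\bibitem{S61}
E. M. Stein,
\emph{On limits of sequences of operators},
Ann. of Math. (2) \textbf{74} (1961), 140--170.

\end{thebibliography}
\end{document}
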